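\documentclass{amsart}
\usepackage{euscript,amssymb}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\ball{\mathbb{B}}
\def\Bi{\mathbf{B}}
\def\H{\EuScript{H}}
\def\Gr{\EuScript{G}}
\def\PG{P\Gamma}
\def\piorb{\pi_1^{\mathrm{orb}}}
\def\num#1{\langle#1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The Griess algebra in the cohomology of the monster manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allcock's monstrous proposal, now a theorem, provides a branched cover
$V$ of a $13$-dimensional ball quotient whose deck group is the
bimonster.  The monster $M$ acts on a $12$-dimensional component $Z$
of the ramification divisor.  We show that $Z$ carries linearly
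independent divisors indexed by the $2A$-involutions of $M$, and that
their triple intersection numbers define the Griess algebra on the
$196883$-dimensional summand of their span.  We also diagonalize the
intersection form on the components of the ramification divisor of
$V$, and find that they span the regular representation of $M$.  As a
consequence, no representation of the bimonster can be deformed as a
representation of the corresponding braid-like group.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-introduction}

\noindent
Killing the squares of the standard generators turns the braid group
into the symmetric group $S_n$.  Geometrically, one passes from the
space of monic polynomials to the space $\C^n$ of their ordered roots,
which is ramified over it along the mirrors $x_i=x_j$.  One can read
off the reflection representation of $S_n$ from this cover.  And
because each mirror has a global equation, the representations of
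$S_n$ deform to representations of the braid group.  This is how the
Hecke algebra arises geometrically \cite{BMR}.

We ask what can be read off from the corresponding cover for the
monster simple group~$M$.  The setting is that of Allcock and Basak
\cite{AB-geometric}.  A certain arithmetic group $\PG$ acts on the
complex ball $\ball=\C H^{13}$ and is generated by complex reflections
of order~$3$.  Write $\H$ for the union of their mirrors.  The
associated braid-like group is
$$
G:=\piorb\bigl((\ball-\H)/\PG\bigr),
$$
and the analogues of the standard braid generators are called
meridians.  Allcock \cite{Allcock-monstrous} conjectured that $G$,
modulo the squares of the meridians, is the bimonster
$\Bi=(M\times M)\rtimes\Z/2$.  Allcock and Basak found generators for
$G$ in \cite{AB-geometric} and \cite{AB-generators}, and showed in
\cite{AB-DM} that the quotient is $\Bi$ or $\Z/2$.  Engel and
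Looijenga \cite{EL} have completed the proof.

So $X=\ball/\PG$ has a Galois cover $V$ with group $\Bi$, branched to
order~$2$ over the image of $\H$.  We call the involutions in
$\Bi-(M\times M)$ \emph{reflections}.  Each reflection $t$ pointwise
fixes a divisor $R_t$ in $V$, its \emph{mirror}.  Fix one reflection
$t$.  Its centralizer is $\langle t\rangle\times M$, so the monster
acts on the $12$-dimensional variety $Z:=R_t$.  Developing a remark of
Allcock, Engel and Looijenga propose $Z$ as a ``monster manifold'', and
announce that $V$ and $Z$ have smooth toroidal compactifications
\cite[\S1.4]{EL}.  (We will not use this announcement.)  The hope is
that the geometry of $Z$ has something to say about the monster and
moonshine.

The first thing to look for is the Griess algebra, from which $M$ was
constructed \cite{Griess}.  We write $\Gr_0$ for its
$196883$-dimensional version, a real commutative algebra with a
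positive-definite invariant inner product $(\,,\,)$.  Our main result
finds it in the cohomology ring of~$Z$.

To state it, let $a$ be an involution of class $2A$ in the factor $M$
of $t$'s centralizer.  Then $ta$ is another reflection, and its mirror
cuts out a divisor $N_a$ on~$Z$.  Write $\lambda$ for the class of the
line bundle of automorphic forms of weight~$1$, and
$\num{\xi_1\cdots\xi_j}$ for the intersection number
$\xi_1\cdots\xi_j\lambda^{12-j}$ on~$Z$.  See
section~\ref{sec-divisors} for the meaning of this on a noncompact
variety.

\begin{theorem}
\label{thm-Griess}
The $97239461142009186000$ divisors $N_a$ are linearly independent in
$H^2(Z,\R)$.  Their span has a unique $M$-submodule $E$ of dimension
$196883$.  There are an $M$-isomorphism $\Phi:\Gr_0\to E$ and
constants $\alpha,\beta>0$ such that
$$
\num{\Phi(x)\Phi(y)}=-\alpha\,(x,y)
\qquad\hbox{and}\qquad
\num{\Phi(x)\Phi(y)\Phi(z)}=\beta\,(xy,z)
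$$
for all $x,y,z\in\Gr_0$.
\end{theorem}

In other words, define $\xi*\eta\in E$ for $\xi,\eta\in E$ by requiring
$\num{(\xi*\eta)\zeta}=\num{\xi\eta\zeta}$ for all $\zeta\in E$.  Then
$(E,*)$ is the Griess algebra.  In particular its automorphism group is
exactly $M$, by \cite{Tits}.  The proof also shows that the orthogonal
projection of $N_a$ to $E$ is a nonzero multiple of (the traceless part
of) Conway's axis of $a$ \cite{Conway}.  So the axes are represented by
divisors, and the structure constants by intersection numbers.

Our second result concerns $V$ itself.  The reflections are indexed by
the elements of $M$, with $M\times M$ acting by left and right
multiplication.  So the formal linear combinations of the mirrors make
up the group algebra
$\C[M]=\bigoplus_\chi\chi\otimes\bar\chi$, where $\chi$ varies over the
irreducible characters of~$M$.

\begin{theorem}
\label{thm-regular}
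Divide the matrix of intersection numbers $R_sR_{s'}\lambda^{11}$ of
the mirrors of $V$ by the degree $R_t\lambda^{12}$.  The result acts on
$\chi\otimes\bar\chi$ by the scalar
\begin{equation}
\label{eq-eigenvalue}
-\frac32+\frac q4
+\Bigl(\frac{15}2-\frac{9q}4\Bigr)\frac{\chi(2A)}{\chi(1)}
+2q\,\frac{\chi(3A)}{\chi(1)},
\end{equation}
where $q\in(0,0.15)$ is independent of $\chi$.  This scalar is $6$ if
$\chi$ is trivial and negative otherwise.  In particular, the mirrors
span a copy of the regular representation $\Q[M]$ in $H^2(V,\Q)$.
\end{theorem}

In $\C^n$ every mirror is a principal divisor, while in $V$ no nonzero
combination of them is.  So the analogy with the braid group does not
extend to Hecke algebras:

\begin{theorem}
\label{thm-rigid}
The ``pure braid group'' $P=\ker(G\to\Bi)$ has finite abelianization.
Every finite-dimensional complex representation of $\Bi$ is locally
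rigid as a representation of~$G$.
\end{theorem}

We should say what these results do not do.  They fall short of the
moduli interpretation of $X$ that Allcock asks for in
\cite{Allcock-monstrous}, and they do not determine all of $H^2$.
Also, theorem~\ref{thm-Griess} is not an independent existence proof
for the Griess algebra, because we use some of its known structure
constants to show that $\beta\neq0$.

The method is to compare the two covers $\ball\to X$ and $V\to X$.
Normal bundles and volumes are easy to compute in $\ball$, and the
comparison transfers this information to~$V$.  Calculations of this
kind go back to Hirzebruch's work on line arrangements \cite{BHH}, and
the scaling exponents that appear in ours are those of
Couwenberg--Heckman--Looijenga \cite{CHL}.

Section~\ref{sec-mirrors} gives background on $V$ and describes its
local structure.  In section~\ref{sec-divisors} we work out how a
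mirror restricts to an intersection of mirrors, and estimate the
degrees of the divisors that occur.  Section~\ref{sec-independent}
proves theorems \ref{thm-regular} and~\ref{thm-rigid} and the
independence of the $N_a$.  Finally, section~\ref{sec-cubic} estimates
the cubic form and completes the proof of theorem~\ref{thm-Griess}.

\section{Mirrors in the bimonster cover}
\label{sec-mirrors}

\noindent
Let $\omega$ be a primitive cube root of unity and $\theta=\sqrt{-3}$.
Let $L$ be the Hermitian $\Z[\omega]$-lattice of signature $(13,1)$
that equals $\theta$ times its dual, and $\Gamma$ its isometry group.
The quadratic form $Q(v)=\langle v|v\rangle/3$ makes $L$ an even
unimodular $\Z$-lattice.  A \emph{root} is a vector with $Q=1$.  The
ball $\ball$ consists of the negative lines in $L\otimes\C$, and $\H$
is the union of the hyperplanes orthogonal to roots.  These are the
only hyperplanes fixed pointwise by nontrivial elements of $\PG$, and
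each has pointwise stabilizer of order~$3$.  See
\cite[\S4]{AB-geometric} for all this.

The tautological line bundle on $\ball$ defines a $\Q$-line bundle
$\lambda$ on $X$.  It extends to an ample one on the Baily--Borel
compactification, which adds finitely many points to~$X$.  We define
$V$ as the normal variety, finite over $X$, that extends the cover of
$(\ball-\H)/\PG$ given by $G\to\Bi$.  The reflections of $\Bi$ are the
elements $t_g=(g,g^{-1})t_1$, where $t_1$ exchanges the two factors.
They are all conjugate.  For a reflection $s$ we define $R_s$ as the
union of the divisors of $V$ that $s$ fixes pointwise.  The image of
$\H$ in $X$ pulls back to $3\H$ on $\ball$ and to $2\sum_sR_s$ on $V$.
By \cite[Thm.~7.1]{Allcock-Leech} there is an automorphic form of
weight~$4$ with divisor $\H$.  Therefore
\begin{equation}
\label{eq-Borcherds}
\sum_sR_s=6\lambda.
\end{equation}

A positive-definite sublattice of $L$ spanned by roots is a direct sum
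of copies of four lattices $L_1,\dots,L_4$, of ranks $1,\dots,4$
\cite[Thm.~3]{Allcock-Y555}.  We write $W_k$ for the reflection group
of $L_k$ and $n_k$ for its number of mirrors.  The degrees of $W_k$ are
$w_k$ times the degrees $2,\dots,k+1$ of $S_{k+1}$, with $w_k$ as
follows.
$$
\begin{array}{l|cccc}
k&1&2&3&4\\
\hline
\hbox{underlying $\Z$-lattice}&A_2&D_4&E_6&E_8\\
\hbox{order of its discriminant group}&3&4&3&1\\
\hbox{minimum of $Q$ on each nonzero coset}&1/3&1/2&2/3&\\
n_k&1&4&12&40\\
w_k&3/2&2&3&6
\end{array}
$$
Note that $3n_k=k(k+1)w_k$.  By \cite{Orlik-Solomon} there is an
isomorphism
\begin{equation}
\label{eq-Orlik-Solomon}
\C^k/W_k\cong\C^k/S_{k+1}
\end{equation}
that identifies the discriminants.  It is homogeneous if the linear
coordinates have weight $1/w_k$ on the left and weight~$1$ on the
right.

We need two facts about the map $G\to\Bi$.  It sends the $26$ meridians
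of \cite{AB-generators} to the Conway--Simons generators
\cite{Conway-Simons}, which are the nodes of the incidence graph of
$P^2(\F_3)$.  This graph contains the diagram $Y_{555}$.  Two arms of
$Y_{555}$ and its center form a chain of $11$ nodes, which generate a
subgroup $S_{12}$ of $\Bi$.  The first fact comes from \cite{AB-DM}.
The $9$-ball orthogonal to a copy of $L_4$ uniformizes the
Deligne--Mostow moduli space of $12$ points in $\C P^1$.  One can move
the basepoint close to such a $9$-ball, so that the $11$ meridians of
the chain become the standard meridians for the collisions of
consecutive points.

The second fact is group-theoretic \cite{ATLAS}\cite{Norton-anatomy}.
The subgroup $A_{12}$ of $S_{12}$ lies in $M\times M$, and projects in
each factor to the $A_{12}$ in the maximal subgroup
$(A_5\times A_{12}){:}2$ of $M$.  Under either projection,
\begin{equation}
\label{eq-fusion}
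\hbox{the cycle types $2^2$, $2^4$ and $3$ map to the classes $2A$, $2B$ and $3A$.}
\end{equation}

\begin{lemma}[Charts on $V$]
\label{lem-charts}
Suppose $v\in V$ and $x\in\ball$ have the same image in $X$.  Let
$J=\bigoplus L_{k_i}$ be the span of the roots orthogonal to $x$, and
let $S=\prod S_{k_i+1}$ act on $\C^{13}$ as a reflection group.
\begin{enumerate}
\item
\label{item-any-point}
There are a homomorphism $S\to\Bi$ and an equivariant finite map from
a neighborhood $U$ of $0\in\C^{13}$ onto a neighborhood of $v$,
unramified in codimension~$1$.  The preimage of $\bigcup R_s$ is the
union of the mirrors of~$S$.
\item
\label{item-general-point}
Suppose $J$ has rank${}\leq4$ and $x$ is a general point of the ball
$\ball_J$ orthogonal to $J$.  Then the map on $U$ is an isomorphism,
and $S\to\Bi$ is conjugate to the inclusion of a Young subgroup of
$S_{12}$.
\end{enumerate}
\end{lemma}

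\begin{proof}
\eqref{item-any-point} Set $W=\prod W_{k_i}$.  In affine coordinates on
$\ball$ centered at $x$, this group acts linearly.  So
\eqref{eq-Orlik-Solomon} identifies a neighborhood of $x$'s image in
$\ball/W$ with $U/S$.  The fundamental group of $U$ minus its mirrors
is generated by squares of meridians, which die in $\Bi$.  Therefore
$U\to X$ lifts to $V$ away from the mirrors, and the lift extends to
$U$ because $V\to X$ is finite.  It is unramified in codimension~$1$
because $U$ and $V$ have the same ramification over each divisor
of~$X$.

\eqref{item-general-point} First we note that $J$ is primitive in $L$.
By the table, each coset of $J$ in its dual has a representative with
$Q\leq4/3$.  So a larger lattice would contain a new root.  By
\cite[Thm.~2.8]{EL}, the $\Gamma$-orbit of a primitive root sublattice
is determined by its isometry class.  Also, the general points of
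$\ball_J$ form a connected set.  So $S\to\Bi$ depends, up to conjugacy,
only on the $k_i$.  We may therefore compute it near a point of the
Deligne--Mostow ball where disjoint sets of $k_i+1$ consecutive points
collide.  There the local braid group is generated by some of the $11$
standard meridians, so $S$ maps isomorphically to a Young subgroup.

Next, any element of $\PG$ fixing $x$ is represented by an isometry that
is the identity on $J^\perp$.  Since $L$ is unimodular over $\Z$, this
isometry acts trivially on the discriminant group of $J$.  So it lies
in the Weyl group of $J$'s underlying $\Z$-lattice.  The centralizer of
$\omega$ in that Weyl group is $W$, by \cite{Springer}.  Therefore $X$
is locally $U/S$.  Since $S\to\Bi$ is injective, $V$ is locally~$U$.
\end{proof}

It follows that $V$ has at worst quotient singularities.  In any chart,
distinct mirrors of $S$ map into distinct mirrors of $V$, as one sees
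by applying \eqref{item-general-point} at a general point of their
intersection.  So the preimage of $R_s$ in a chart is a single
hyperplane or empty.  In particular $R_s$ is $\Q$-Cartier, and has a
class in $H^2(V,\Q)$.

The next lemma is part of the announcement in \cite[\S1.4]{EL}.  We use
it only for theorem~\ref{thm-rigid}.

\begin{lemma}
\label{lem-irreducible}
Each mirror of $V$ is irreducible.
\end{lemma}

\begin{proof}
We may take the reflection $s$ to be the node at the end of an arm of
$Y_{555}$.  The path defining its meridian lifts to $V$ and picks out a
component $R$ of $R_s$.  Any other node $s'$ of $Y_{555}$ lies with $s$
in a chain of $11$ nodes as above.  If they are unjoined, then their
meridians correspond to collisions of disjoint pairs of points.
Letting both collisions happen at once, we find a chart in which $s'$
visibly preserves $R$.  The nodes unjoined to $s$ form a $Y_{553}$
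diagram, and together with $s$ they generate its centralizer
$\Z/2\times M$ \cite{ATLAS}.  So this centralizer preserves $R$.  On
the other hand, it is transitive on the components of $R_s$, because
the image of $\H$ in $X$ is irreducible.
\end{proof}

\section{Divisors in intersections of mirrors}
\label{sec-divisors}

\noindent
By a \emph{stratum} we mean an irreducible component $Y$ of an
intersection of mirrors of~$V$.  The reflections whose mirrors contain
$Y$ correspond to the transpositions in a group $\prod S_{k_i+1}$.  We
say that $Y$ has \emph{type} $\sum A_{k_i}$, and call the set of
reflections coming from one factor a \emph{block}.  Divisors on $Y$ are
understood to lie on its normalization.

Suppose $\xi_1,\dots,\xi_j\in H^2(Y,\R)$ with $j<\dim Y$.  The
normalization of the Baily--Borel compactification in $V$ adds only
finitely many points to $V$.  So cutting $Y$ with $\dim Y-j$ general
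members of a very ample multiple of $\lambda$ gives a compact variety.
We use it to define
$$
\num{\xi_1\cdots\xi_j}_Y:=\xi_1\cdots\xi_j\,\lambda^{\dim Y-j}.
$$
The case $j=0$ is the degree $\deg Y>0$.  The \emph{slope} of
$\xi\in H^2(Y,\R)$ means $\num{\xi}_Y/\deg Y$.  So $\lambda$ has
slope~$1$, effective divisors have slope${}\geq0$, and slopes are
unchanged by pullback under finite surjective maps.

For the rest of the section, $Y$ is a stratum of codimension${}\leq3$.
A stratum $Y'$ of codimension~$1$ in $Y$ arises by one of three kinds
of \emph{move}: adding a new block $A_1$, enlarging a block $A_k$ to
$A_{k+1}$, or merging two blocks $A_k$, $A_l$ into $A_{k+l+1}$.  The
number of mirrors containing $Y'$ but not $Y$ is then $1$, $k+1$ or
$(k+1)(l+1)$.  By lemma~\ref{lem-charts}\eqref{item-general-point},
each of them cuts out $Y'$ with multiplicity~$1$.  This describes the
restriction to $Y$ of any mirror not containing it.  The next lemma
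describes the others.

\begin{lemma}[Normal bundles]
\label{lem-normal}
Suppose $s$ lies in a block $C$ of $Y$, of type $A_k$.  Then
$$
R_s|_Y=-w_k\lambda+\sum_{Y'}\Bigl(1-\frac{w_k}{w_{k'}}\Bigr)Y'.
$$
Here $Y'$ varies over the strata of codimension~$1$ in $Y$, and
$A_{k'}$ is the type of the block of $Y'$ that contains~$C$.
\end{lemma}

\begin{proof}
The left side is the same for all $s\in C$.  To see this, consider the
three mirrors of an $S_3$.  Along their intersection, the conormal
bundle of any one of them lies in the direct sum of those of the other
two.  It projects isomorphically to each summand, as is clear in every
chart.  So it suffices to compute the restriction of
$\Delta:=2\sum_{s\in C}R_s$ and divide by $k(k+1)$.

Let $Y^\circ$ be $Y$ minus its smaller strata.  Let $\ball_J$ be a ball
with the same image in $X$ as $Y$, and $L_k$ the summand of $J$
corresponding to $C$.  Choose one root $r_i$ for each of the $n_k$
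mirrors of $L_k$, and set $\sigma=\prod_i\langle\,\cdot\,|r_i\rangle^3$.
This is a section of the $(-3n_k)$th power of the tautological bundle.
Up to sign it is independent of our choices, and invariant under the
stabilizer of $L_k$.  So it defines a section, up to sign, on a
neighborhood of $Y^\circ$ in $V$, with divisor $\Delta$.  Its leading
term along $Y^\circ$ therefore trivializes the $\Q$-line bundle
$-\Delta-3n_k\lambda$ over $Y^\circ$.

It remains to find the order of this trivialization along $Y'$.  We use
the chart at a general point of $Y'$.  If $x_s$ is a linear equation
for $R_s$ there, then we want the order along $Y'$ of the restriction
to $Y$ of $\sigma/\prod_{s\in C}x_s^2$.  This function depends only on
the factor $\C^{k'}$ of the chart.  By the homogeneity of
\eqref{eq-Orlik-Solomon}, it is homogeneous of degree
$$
\frac{3n_k}{w_{k'}}-k(k+1)=k(k+1)\Bigl(\frac{w_k}{w_{k'}}-1\Bigr).
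$$
If $k'=k$ then it is a nonzero constant.  Otherwise $Y$ meets this
factor in a line, and $Y'$ meets it in the origin.  In either case the
order is the displayed degree.  So
$$
-\Delta|_Y-3n_k\lambda=k(k+1)\sum_{Y'}\Bigl(\frac{w_k}{w_{k'}}-1\Bigr)Y',
$$
which is equivalent to the lemma.
\end{proof}

By the \emph{slope of a move} we mean the slope of the sum of all
$Y'\subset Y$ that arise by that move.  Here a move includes the choice
of the blocks to be enlarged or merged.  We write $p$ for the slope of
the move that adds a block $A_1$, and name the others as follows, with
subscripts when needed to specify the blocks.
$$
\begin{array}{l|ccccc}
\hbox{move}&A_1\to A_2&A_2\to A_3&2A_1\to A_3&A_1+A_2\to A_4&A_3\to A_4\\
\hline
\hbox{slope}&q&r&\tau&\varepsilon&\delta
\end{array}
$$
These numbers depend on $Y$.  We write $\nu_s$ for the slope of
$R_s|_Y$, when $R_s$ contains~$Y$.  Lemma~\ref{lem-normal} gives the
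$\nu_s$, and then restricting \eqref{eq-Borcherds} to $Y$ gives~$p$.
The results are:
\begin{align}
\label{eq-jA1}
&\hbox{type $jA_1$:}&
\nu_s&=-\tfrac32+\tfrac14q_s+\tfrac12\textstyle\sum_{s'\neq s}\tau_{ss'},&
p&=6+\tfrac32j-\tfrac94\textstyle\sum q-5\sum\tau;\\
\label{eq-A1A2}
&\hbox{type $A_1+A_2$:}&
\nu_s&=-2+\tfrac13r+\tfrac23\varepsilon,&
p&=\tfrac{27}2-\tfrac94q-4r-\tfrac{35}4\varepsilon;\\
\label{eq-A3}
&\hbox{type $A_3$:}&
\nu_s&=-3+\tfrac12\delta,&
p&=24-7\delta.
\end{align}
In \eqref{eq-jA1}, the sums in the formula for $p$ are over the blocks
and the unordered pairs of blocks.  In \eqref{eq-A1A2}, $s$ lies in the
$A_2$ block.

\begin{lemma}[Most moves add an orthogonal mirror]
\label{lem-bounds}
We have $q<0.15$, $0.25$, $0.38$ or $0.6$, according to whether $Y$ has
type $A_1$, $2A_1$, $3A_1$ or $A_1+A_2$.  Whenever they are defined,
$r<0.08$ and $\tau,\varepsilon,\delta<0.004$.
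\end{lemma}

\begin{proof}
Take $J$ as in the previous proof, and fix a move that creates a block
$A_{k'}$ with $k'\geq2$.  Both $\ball_J$ and the normalization of $Y$
cover the quotient of $\ball_J$ by the group preserving each summand
of~$J$.  Let $y$ be a linear coordinate on $Y$ transverse to $Y'$, and
$z$ one on $\ball_J$ transverse to the corresponding hyperplane.  By
\eqref{eq-Orlik-Solomon}, $y$ is a constant times $z^{w_{k'}}$.  So the
slope of the move is $w_{k'}$ times the slope of the corresponding
reduced union of hyperplanes in $\ball_J$.  (We compute slopes on
$\ball_J$ in any torsion-free arithmetic quotient.)

Set $K=J^\perp$, write $m=14-\operatorname{rank}J$ for its rank, and
identify the discriminant groups of $J$ and $K$ with a single group
$D$.  Each of our hyperplanes is orthogonal to a root outside $J$ whose
projection to a summand of $J$ is nonzero just if that summand takes
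part in the move.  Its projection $v$ to $K\otimes\Q$ has $Q(v)>0$.  So
its nonzero projections to the summands have $Q<1$, and their values of
$Q$ are as tabulated in section~\ref{sec-mirrors}.  This determines
$n=Q(v)$.  It also confines $v$ to a set of $N$ cosets of $K$, namely
those that are nonzero on just these summands.  For the five moves, in
the order listed above,
$$
(n,N,w_{k'})=
(\tfrac23,2,2),\quad(\tfrac12,3,3),\quad(\tfrac13,4,3),\quad
(\tfrac16,6,6),\quad(\tfrac13,2,6).
$$

Now we use the Siegel--Weil formula \cite{Weil-Siegel}, in its
interpretation as a formula for the volumes of special divisors
\cite{Kudla-Millson}.  For $\gamma\in D$, it says that the slope of
$\sum v^\perp$, summed over all $v\in\gamma+K$ with $Q(v)=n$, is
\begin{equation}
\label{eq-Siegel}
\frac{(2\pi)^m\,n^{m-1}}{(m-1)!\,\sqrt{|D|}}\;\mathfrak{S},
\qquad
\mathfrak{S}=\sum_{c\geq1}\frac1{c^{2m}}
\sum_{h\in(\Z/c)^\times}\ \sum_{x\in K/cK}e^{2\pi ih(Q(x+\gamma)-n)/c}.
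\end{equation}
Up to sign, this is a Fourier coefficient of the Eisenstein series of
weight $m$ with constant term~$1$; compare \cite{Bruinier-Kuss}.  (As a
check on the normalization, take $J=0$ and $n=1$.  Then
\eqref{eq-Siegel} equals~$24$.  Each hyperplane is counted six times, so
$\H$ has slope~$4$, the weight of its automorphic form.)

The innermost sum is a Gauss sum, of absolute value at most
$c^m\sqrt{|D|}$.  Since $m\geq11$ and $|D|\leq27$, we get
$\mathfrak{S}\leq1+\sqrt{27}\,(\zeta(10)-1)<1.01$.  The six unit
multiples of $v$ define the same hyperplane.  So the slope of the move
is less than
$$
1.01\cdot\frac{Nw_{k'}}6\cdot\frac{(2\pi)^m\,n^{m-1}}{(m-1)!\,\sqrt{|D|}}.
$$
For $m=13$, $12$ and $11$, the number $(2\pi)^m/(m-1)!$ is less than
$49.7$, $94.9$ and $166.1$.  For the types $A_1$, $2A_1$, $3A_1$,
$A_1+A_2$ and $A_3$, we have $|D|=3$, $9$, $27$, $12$ and~$3$.
Substituting these gives the stated bounds.
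\end{proof}

\section{The mirrors are independent}
\label{sec-independent}

\noindent
From now on we take $t=t_1$, and identify $M$ with the diagonal subgroup
of $M\times M$ when we speak of its action on $Z=R_t$.

\begin{proof}[Proof of theorem~\ref{thm-regular}]
Write $f(g)$ for the slope of $R_{t_g}|_Z$.  This is a class function on
$M$, and the matrix in the theorem is convolution with~$f$.  So it acts
on $\chi\otimes\bar\chi$ by $\sum_gf(g)\chi(g)/\chi(1)$.

We have $t_gt=(g,g^{-1})$.  By lemma~\ref{lem-charts} and
\eqref{eq-fusion}, the new mirror along a stratum of type $2A_1$ in $Z$
has $g\in2A$.  Similarly, the two new mirrors along a stratum of type
$A_2$ have $g\in3A$.  So $f$ is supported on the classes $1$, $2A$ and
$3A$, and its sums over them are $\nu_t$, $p$ and $2q$.  Using
\eqref{eq-jA1} with $j=1$ gives \eqref{eq-eigenvalue}, and
lemma~\ref{lem-bounds} gives $q<0.15$.

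The character table \cite{ATLAS} shows, with a great deal of room, that
$\chi(2A)/\chi(1)<1/7$ for all nontrivial $\chi$.  For such $\chi$,
\eqref{eq-eigenvalue} is less than
$-\frac32+\frac{15}{14}+\frac94(0.15)<0$.  So the intersection matrix is
nonsingular, and the mirrors are independent.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-rigid}]
Write $V^\circ$ for the complement of the mirrors.  It is the quotient
of a simply connected manifold by a properly discontinuous action of
$P$, so $H^1(P,\Q)=H^1(V^\circ,\Q)$.  Since $V$ is normal, $P$ surjects
to $\pi_1(V)$.  This surjection kills the squares of the meridians,
which generate $P$ by \cite{EL}.  So $V$ is simply connected.

Now, $V$ is a rational homology manifold, and its mirrors are
irreducible by lemma~\ref{lem-irreducible}.  So there is an exact Gysin
sequence
$$
0=H^1(V,\Q)\to H^1(V^\circ,\Q)\to\bigoplus_s\Q R_s\to H^2(V,\Q).
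$$
The last map is injective by theorem~\ref{thm-regular}, so
$H^1(P,\Q)=0$.  Since $P$ is finitely generated, its abelianization is
finite.

If $\rho$ is a representation of $\Bi$, then $P$ acts trivially on
$\operatorname{End}\rho$.  Because $P$ has finite index,
$H^1(G,\operatorname{End}\rho)$ injects into
$H^1(P,\operatorname{End}\rho)=0$.  By \cite{Weil-rigidity}, every
representation of $G$ sufficiently near $\rho$ is conjugate to it.
\end{proof}

Next we turn to the divisors $N_a=R_{ta}|_Z$.  Consider a stratum in
$Z$ of codimension${}\leq4$ in $V$.  By lemma~\ref{lem-charts} we may
regard its reflections as transpositions in $S_{12}$, with $t=(1\,2)$.
The $N_a$ containing it correspond to the transpositions $ta=(i\,j)$
among them that are disjoint from $(1\,2)$.  We will picture
$a=(1\,2)(i\,j)$ as an \emph{edge} joining $i$ and $j$, and abbreviate
$ta$ to $a$ in subscripts.  By \eqref{eq-fusion}, the product of two
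disjoint edges lies in $2A$, and the product of two adjacent edges lies
in $3A$.

\begin{lemma}
\label{lem-three-slopes}
Fix $a\in2A$.  Suppose $F=\sum_bf(b)N_b$, where $f$ is real-valued,
$f(a)=1$, $f(b)=x$ whenever $ab\in2A$, and $f(b)=y$ whenever
$ab\in3A$.  Let $Y$ be a stratum in $N_a$.  Then the slope of $F|_Y$ is
\begin{align}
\label{eq-slope-2A1}
&\nu_a+xp+2yq_a&&\hbox{if $Y$ has type $2A_1$;}\\
\label{eq-slope-A1A2}
&(1+2y)\nu_a+xp+(x+2y)r&&\hbox{if $Y$ has type $A_1+A_2$ and $\{t\}$ is a block;}\\
\label{eq-slope-A3}
&\nu_a+xp+2y\delta&&\hbox{if $Y$ has type $A_3$.}
\end{align}
Each of these cases occurs.
\end{lemma}

\begin{proof}
Take $a$ to be the edge $34$.  We list the edges $b$ for which $N_b$
contains $Y$, and those that each move introduces.  In every case,
adding a block introduces one edge, disjoint from $a$, contributing
$xp$.

For type $2A_1$, the only edge of $Y$ is $a$.  Enlarging $a$'s block
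introduces $35$ and $45$.  The other two moves introduce only
transpositions involving $1$ or $2$, so no edges.  For type $A_1+A_2$,
the edges of $Y$ are $34$, $35$ and $45$.  The move $A_2\to A_3$
introduces $36$, $46$ and $56$, and the other two moves introduce no
edges.  For type $A_3$, the only edge of $Y$ is $a$, and $A_3\to A_4$
introduces $35$ and~$45$.

Each case occurs for some $a\in2A$, hence for all of them by symmetry.
\end{proof}

\begin{lemma}
\label{lem-independent}
The $N_a$ are linearly independent in $H^2(Z,\R)$.
\end{lemma}

\begin{proof}
Suppose $\sum_bf(b)N_b=0$ with $f\neq0$.  Choose $a$ with $|f(a)|$
largest, and scale so that $f(a)=1$.  The centralizer of $a$ is
transitive on the $b\in2A$ for which $ab$ lies in a given conjugacy
class \cite{Conway}.  After averaging over it, $f$ satisfies the
hypotheses of lemma~\ref{lem-three-slopes} with $|x|,|y|\leq1$, and all
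three slopes there vanish.  We use \eqref{eq-jA1}--\eqref{eq-A3} and
lemma~\ref{lem-bounds} to get a contradiction.

The vanishing of \eqref{eq-slope-A3} says
$x(24-7\delta)=3-\delta/2-2y\delta$, so $x<0.126$.  In
\eqref{eq-slope-A1A2} we have $\nu_a<-1.97$, $0\leq p\leq13.5$ and
$r<0.08$.  If $y$ were${}\geq0$, then that slope would be less than
$-1.97+0.126\cdot13.58<0$.  Therefore $y<0$.  But in
\eqref{eq-slope-2A1} we have $\nu_a<-1.43$ and $0\leq p\leq9$, so that
slope is less than $-1.43+0.126\cdot9<0$.
\end{proof}

\section{The cubic form does not vanish}
\label{sec-cubic}

\noindent
In this section we finish the proof of theorem~\ref{thm-Griess}.  Up to
scale, $\Gr_0$ has only one $M$-invariant symmetric trilinear form
\cite{Griess}.  So the issue is whether the intersection form is zero
on~$E$.  To decide this we pair it with the Griess form.  The pairing is
a sum over the strata of type $2A_1$ in $Z$, and we show in
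lemma~\ref{lem-positive} that every term is positive.  This is not
formal, because each term is itself a sum of contributions of opposite
signs.

We begin with the facts we need about the Griess algebra.  They are due
to Conway and Norton \cite{Conway}\cite{Norton-algebra}, and we use the
normalization of \cite{IPSS}.  The $196884$-dimensional algebra $\Gr$
has an identity $1$ with $(1,1)=48$, and $(xy,z)$ is symmetric in its
three arguments.  We have $\Gr_0=1^\perp$, with product got by
orthogonal projection.  Each $a\in2A$ has an axis $e_a$, an idempotent
of norm~$1$.  Its traceless part $e_a'=e_a-\frac1{48}\cdot1$ spans the
subspace of $\Gr_0$ fixed by the centralizer of~$a$.  The inner product
of two axes depends only on the class of $ab$:
$$
\begin{array}{l|ccccc}
ab&2A&2B&3A&4B&6A\\
\hline
(e_a,e_b)&1/8&0&13/256&1/64&5/256
\end{array}
$$
If $ab$ has order~$6$ then it lies in $6A$, and if its square lies in
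$2A$ then it lies in $4B$.  The products we need are
\begin{align}
\label{eq-2A}
e_ae_b&=\tfrac18(e_a+e_b-e_{ab})&&\hbox{if $ab\in2A$,}\\
\label{eq-3A}
e_ae_b&=\tfrac1{32}(2e_a+2e_b+e_{aba})-\tfrac{135}{2048}u_{ab}&&\hbox{if $ab\in3A$.}
\end{align}
Here $u_{ab}$ is the $3A$-axis.  Its inner product with $e_c$ is $1/4$
if $c\in\langle a,b\rangle$.  It is $1/36$ if $a,b,c$ are transpositions
generating an $S_4$ whose involutions all lie in $2A$.

For $a,b,c\in2A$ we define $T(a,b,c)=1152\,(e_a'e_b',e_c')$.  Expanding
this gives
\begin{equation}
\label{eq-T}
T(a,b,c)=1152\,(e_ae_b,e_c)-24\bigl((e_a,e_b)+(e_b,e_c)+(e_a,e_c)\bigr)+1.
\end{equation}
In particular,
\begin{equation}
\label{eq-T-diagonal}
T(a,a,c)=1104\,(e_a,e_c)-23=1104\,(e_a',e_c').
\end{equation}

\begin{lemma}
\label{lem-T}
Suppose $a,b,c$ are edges of a stratum, in the sense of
section~\ref{sec-independent}.  Then $T(a,a,c)$ is $1081$, $115$ or
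$529/16$, according to whether $c$ is equal to, disjoint from or
adjacent to~$a$.  If the three edges are distinct then $T(a,b,c)$ is as
follows.
$$
\begin{array}{l|cc}
\hbox{graph formed by the edges}&(e_ae_b,e_c)&T(a,b,c)\\
\hline
\hbox{three disjoint edges}&1/32&28\\
\hbox{a path of length $2$ and a disjoint edge}&5/256&521/32\\
\hbox{a path of length $3$}&11/1024&127/16\\
\hbox{a triangle}&173/8192&1387/64\\
\hbox{three edges at one vertex}&69/8192&451/64
\end{array}
$$
\end{lemma}

\begin{proof}
The first claim is \eqref{eq-T-diagonal}.  In the first three rows we
may take $a$ and $b$ disjoint and use \eqref{eq-2A}.  Then $abc$ has
cycle type $2^4$, $2^23$ or $4\cdot2$ respectively.  By
\eqref{eq-fusion} it lies in $2B$, $6A$ or $4B$, which determines
$(e_{ab},e_c)$.  In the last two rows we use \eqref{eq-3A}.  For a
triangle we have $c=aba$.  In the last row $c$ is disjoint from $aba$,
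and $(u_{ab},e_c)=1/36$.  This gives the middle column, and
\eqref{eq-T} gives the last.
\end{proof}

\begin{lemma}
\label{lem-positive}
Suppose $a\in2A$ and $Y$ is a component of $N_a$.  Then
$$
\sum_cT(a,a,c)\num{N_c}_Y<-567\deg Y
\qquad\hbox{and}\qquad
\sum_{b,c}T(a,b,c)\num{N_bN_c}_Y>100\deg Y.
$$
\end{lemma}

\begin{proof}
Set $F_b=\sum_cT(a,b,c)N_c$.  We first estimate the slopes of some of
these classes on some strata in $Y$.  In each formula, the slopes of
moves refer to the stratum being considered.  The equalities use
\eqref{eq-jA1}--\eqref{eq-A3} and lemma~\ref{lem-T}, and the
inequalities use lemma~\ref{lem-bounds}.

Lemma~\ref{lem-three-slopes} applies to $F_a/1081$.  So on $Y$ itself,
$F_a$ has slope
\begin{equation}
\label{eq-I1}
1081\nu_a+115p+\tfrac{529}8q_a
=-\tfrac{1173}2+\tfrac{621}8q_a-\tfrac{1035}4q_t-\tfrac{69}2\tau
<-567.
\end{equation}
This is the first claim.  On a stratum of type $A_3$, it has slope
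\begin{equation}
\label{eq-I2}
1081\nu_a+115p+\tfrac{529}8\delta=-483-\tfrac{1587}8\delta>-484.
\end{equation}
On a stratum of type $A_1+A_2$ with $\{t\}$ a block, it has slope
\begin{equation}
\label{eq-I3}
\tfrac{9177}8\nu_a+115p+\tfrac{1449}8r
=-\tfrac{2967}4-\tfrac{1035}4q+\tfrac{207}2r-\tfrac{483}2\varepsilon
>-900.
\end{equation}

Keep this last stratum, and let $b$ be one of its two edges other
than~$a$.  The third edge completes a triangle.  Of the three edges
introduced by $A_2\to A_3$, two form paths of length~$3$ with $a$ and
$b$, and one passes through their common vertex.  So $F_b$ has slope
\begin{equation}
\label{eq-I4}
\bigl(\tfrac{529}8+\tfrac{1387}{64}\bigr)\nu_a+\tfrac{521}{32}p
+\bigl(\tfrac{127}8+\tfrac{451}{64}\bigr)r
\geq44-37q-13r-84\varepsilon>0.
\end{equation}

Finally, consider a stratum of type $3A_1$, with edges $a$ and $b$.
Adding a block introduces an edge disjoint from both.  Enlarging the
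block of one of them introduces two edges, adjacent to it and disjoint
from the other.  Merging their blocks introduces four edges, each
completing a path of length~$3$.  The moves involving $t$ introduce no
edges.  So $F_b$ has slope
\begin{equation}
\label{eq-I5}
\begin{aligned}
&115(\nu_a+\nu_b)+28p+\tfrac{521}{16}(q_a+q_b)+\tfrac{127}4\tau_{ab}\\
&\qquad=-51-63q_t-\tfrac{27}{16}(q_a+q_b)
-\tfrac{165}2(\tau_{ta}+\tau_{tb})+\tfrac{27}4\tau_{ab}>-77.
\end{aligned}
\end{equation}

Now we assemble these estimates.  The sum in the second claim is
$\sum_b\num{N_bF_b}_Y$.  We use lemma~\ref{lem-normal} to expand
$N_a|_Y$, and replace every other $N_b|_Y$ by the sum of the strata it
cuts out.  This gives
\begin{align*}
\sum_b\num{N_bF_b}_Y
={}&-\tfrac32\num{F_a}_Y
+\sum_{3A_1}\num{F_b}_{Y'}\\
&+\sum_{A_1+A_2}\num{\tfrac14F_a+F_b+F_{aba}}_{Y'}
+\sum_{A_3}\num{\tfrac12F_a}_{Y'}.
\end{align*}
The three sums are over the strata $Y'\subset Y$ got by adding a block,
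enlarging $a$'s block, and merging the two blocks.  In the first two,
$b$ is a new edge of $Y'$.  The total degrees of the $Y'$ in these sums
are $\deg Y$ times $p\leq9$, $q_a<0.25$ and $\tau<0.004$, respectively.
By \eqref{eq-I1}--\eqref{eq-I5}, the right side exceeds $\deg Y$ times
$$
\tfrac32\cdot567-9\cdot77-0.25\cdot\tfrac{900}4-0.004\cdot\tfrac{484}2>100.
\qedhere
$$
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-Griess}]
By lemma~\ref{lem-independent}, the $N_a$ span a copy of the permutation
module on the class $2A$.  The only $196883$-dimensional representation
of $M$ with nontrivial action is $\Gr_0$.  It occurs in this module
exactly once, because the centralizer of $a$ fixes just a line in
$\Gr_0$.  Its copy $E$ is the image of
$$
\Phi(x)=\sum_a(x,e_a')\,N_a.
$$
The uniqueness of the invariant bilinear and symmetric trilinear forms
on $\Gr_0$ shows that the formulas in the theorem hold for some real
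numbers $\alpha$ and~$\beta$.

To find their signs, let $x_i$ run over an orthonormal basis for
$\Gr_0$.  Then
$$
-196883\,\alpha=\sum_i\num{\Phi(x_i)\Phi(x_i)}
=\sum_{a,c}(e_a',e_c')\num{N_aN_c}.
$$
This is negative, by \eqref{eq-T-diagonal} and the first claim of
lemma~\ref{lem-positive}.  Similarly,
\begin{align*}
\beta\sum_{i,j,k}(x_ix_j,x_k)^2
&=\sum_{i,j,k}(x_ix_j,x_k)\num{\Phi(x_i)\Phi(x_j)\Phi(x_k)}\\
&=\frac1{1152}\sum_{a,b,c}T(a,b,c)\num{N_aN_bN_c}.
\end{align*}
This is positive, by the second claim.  So $\alpha$ and $\beta$ are
both positive.
\end{proof}

\begin{remark}[The axes]
The projection of $N_a$ to $E$, orthogonal for the intersection form,
is fixed by the centralizer of $a$.  So it is a multiple of
$\Phi(e_a')$.  It is not zero, because the first claim of
lemma~\ref{lem-positive} shows $\num{N_a\Phi(e_a')}<0$.  Also, the
theorem gives $\Phi(x)*\Phi(y)=-(\beta/\alpha)\,\Phi(xy)$, with the
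product on the right taken in $\Gr_0$.  So $-(\alpha/\beta)\Phi$ is an
isomorphism of algebras from $\Gr_0$ to $(E,*)$.  These are the
assertions made after theorem~\ref{thm-Griess}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Allcock-Leech}
D.~Allcock, The Leech lattice and complex hyperbolic reflections,
\emph{Invent. Math.} {\bf140} (2000), 283--301.

\bibitem{Allcock-monstrous}
D.~Allcock, A monstrous proposal, in \emph{Groups and symmetries}, CRM
Proc. Lecture Notes {\bf47}, Amer. Math. Soc., 2009, 17--24.

\bibitem{Allcock-Y555}
D.~Allcock, On the $Y_{555}$ complex reflection group, \emph{J. Algebra}
{\bf322} (2009), 1454--1465.

\bibitem{AB-geometric}
D.~Allcock and T.~Basak, Geometric generators for braid-like groups,
\emph{Geom. Topol.} {\bf20} (2016), 747--778.

\bibitem{AB-generators}
D.~Allcock and T.~Basak, Generators for a complex hyperbolic braid
group, \emph{Geom. Topol.} {\bf22} (2018), 3435--3500.

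\bibitem{AB-DM}
D.~Allcock and T.~Basak, The Deligne--Mostow $9$-ball, and the monster,
\emph{Geom. Topol.} {\bf29} (2025), 791--828.

\bibitem{BHH}
G.~Barthel, F.~Hirzebruch and T.~H\"ofer, \emph{Geradenkonfigurationen
und algebraische Fl\"achen}, Vieweg, 1987.

\bibitem{BMR}
M.~Brou\'e, G.~Malle and R.~Rouquier, Complex reflection groups, braid
groups, Hecke algebras, \emph{J. Reine Angew. Math.} {\bf500} (1998),
127--190.

\bibitem{Bruinier-Kuss}
J.~H.~Bruinier and M.~Kuss, Eisenstein series attached to lattices and
modular forms on orthogonal groups, \emph{Manuscripta Math.} {\bf106}
(2001), 443--459.

\bibitem{Conway}
J.~H.~Conway, A simple construction for the Fischer--Griess monster
group, \emph{Invent. Math.} {\bf79} (1985), 513--540.

\bibitem{ATLAS}
J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and
R.~A.~Wilson, \emph{Atlas of finite groups}, Oxford, 1985.

\bibitem{Conway-Simons}
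J.~H.~Conway and C.~S.~Simons, $26$ implies the bimonster,
\emph{J. Algebra} {\bf235} (2001), 805--814.

\bibitem{CHL}
W.~Couwenberg, G.~Heckman and E.~Looijenga, Geometric structures on the
complement of a projective arrangement, \emph{Publ. Math. IH\'ES}
{\bf101} (2005), 69--161.

\bibitem{EL}
P.~Engel and E.~Looijenga, Allcock's monstrous proposal,
arXiv:2612.48418.

\bibitem{Griess}
R.~L.~Griess, The friendly giant, \emph{Invent. Math.} {\bf69} (1982),
1--102.

\bibitem{IPSS}
A.~A.~Ivanov, D.~V.~Pasechnik, \'A.~Seress and S.~Shpectorov, Majorana
representations of the symmetric group of degree~$4$, \emph{J. Algebra}
{\bf324} (2010), 2432--2463.

\bibitem{Kudla-Millson}
S.~Kudla and J.~Millson, Intersection numbers of cycles on locally
symmetric spaces and Fourier coefficients of holomorphic modular forms
in several complex variables, \emph{Publ. Math. IH\'ES} {\bf71} (1990),
121--172.

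\bibitem{Norton-algebra}
S.~P.~Norton, The Monster algebra: some new formulae, in
\emph{Moonshine, the Monster, and related topics}, Contemp. Math.
{\bf193}, Amer. Math. Soc., 1996, 297--306.

\bibitem{Norton-anatomy}
S.~P.~Norton, Anatomy of the Monster~I, in \emph{The atlas of finite
groups: ten years on}, London Math. Soc. Lecture Note Ser. {\bf249},
Cambridge, 1998, 198--214.

\bibitem{Orlik-Solomon}
P.~Orlik and L.~Solomon, Discriminants in the invariant theory of
reflection groups, \emph{Nagoya Math. J.} {\bf109} (1988), 23--45.

\bibitem{Springer}
T.~A.~Springer, Regular elements of finite reflection groups,
\emph{Invent. Math.} {\bf25} (1974), 159--198.

\bibitem{Tits}
J.~Tits, On R.~Griess' ``friendly giant'', \emph{Invent. Math.} {\bf78}
(1984), 491--499.

\bibitem{Weil-rigidity}
A.~Weil, Remarks on the cohomology of groups, \emph{Ann. of Math.}
{\bf80} (1964), 149--157.

\bibitem{Weil-Siegel}
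A.~Weil, Sur la formule de Siegel dans la th\'eorie des groupes
classiques, \emph{Acta Math.} {\bf113} (1965), 1--87.

\end{thebibliography}
\end{document}
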